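\documentclass[aps,prl,preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Energy minimization forces a discharge channel to branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vera observed on small lattices that a discharge channel branches without any noise when it grows by raising the permittivity of the cell that most lowers the total energy. We prove that this rule produces arbitrarily many macroscopic branches. At permittivity ratio $K=1+\delta$ with $\delta$ small, there are at least $c/\delta$ of them during a positive fraction of the growth. We also treat exact energy minimization at every ratio $K>1$. An optimal channel of $n$ cells has of order $(n/K)^{1/6}$ branches in each sector that avoids the lattice axes and diagonals.
\end{abstract}

\pacs{47.54.+r, 61.43.Hv}

\maketitle

A conductor concentrates the electric field at its tips, so one might expect a spark to prolong its own tip and cross a gap along a single line. Lightning and laboratory discharges divide instead into many branches \cite{uman}. The usual setting for studying this is a planar dielectric between a point electrode and a distant circular one. The branches are counted by the number $N(r)$ of separate arcs in which the channel meets the circle of radius $r$ \cite{npw}.

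Most models obtain branches from randomness. The dielectric breakdown model \cite{npw} and diffusion-limited aggregation (DLA) \cite{ws} choose the next site at random, and Takayasu's model \cite{takayasu} uses a random medium. Even for these models there are few proofs. Kesten \cite{kesten} and Losev and Smirnov \cite{ls} bounded the length of the arms. Dembo and Junge \cite{dj} recently proved, by a martingale argument, that the perimeter of DLA is proportional to its mass.

Vera \cite{vera} proposed a deterministic mechanism. The channel is a region whose permittivity is $K$ times that of the medium, and at each step it takes the neighboring cell that gives the lowest total energy. He found branches on a $20\times20$ lattice with $K=5$, and later on a $70\times70$ lattice with $K=3$ \cite{vera2}. Such computations cannot decide whether branching survives at large sizes or is a transient on the scale of the lattice. We know of no published bound on the number of branches in this model.

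In this work we prove two such bounds. The first concerns Vera's growth rule itself, at weak contrast. The second is sharp in order and holds at all contrasts. It concerns the channels that minimize the same energy exactly.

We begin with the energy. A capacitor of capacitance $\mathcal C$ stores energy $1/2\mathcal C$ at unit charge. At fixed voltage its total energy, battery included, also decreases with $\mathcal C$. In both cases the preferred channel is the one that most reduces $1/\mathcal C$.

Let the cells be the unit squares of $\mathbb Z^2$, with the inner electrode at the origin. A \emph{channel} $A$ is a finite union of cells, connected through their sides, that contains the four cells at the origin. Other cells are \emph{vacant}. We write $\chi$ for the indicator of $A$, and
\[
\varepsilon=1+\delta\chi,\qquad K=1+\delta,\qquad \kappa=\delta/K .
\]
Potentials are defined at the vertices and interpolated linearly on the two triangles into which a fixed diagonal cuts each cell. Then $\int_c|\nabla f|^2$ is half the sum of the squared differences of $f$ along the sides of the cell $c$. This is the five-point scheme in which each bond has the mean permittivity of its two cells. Let $\mathcal V$ be the space of such functions with $\|\nabla f\|<\infty$, where $\|\cdot\|$ is the $L^2$ norm. Finitely supported functions are dense in $\mathcal V$, modulo constants.

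We place the outer electrode at infinity. The potential $G$ of a unit charge in the empty lattice satisfies \cite[Theorem 4.4.4]{ll}, up to an additive constant,
\begin{equation}\label{green}
G=-\frac{\log r}{2\pi}+O(r^{-2}),\qquad \nabla G=-\frac{\mathbf e_r}{2\pi r}+O(r^{-2}),
\end{equation}
in polar coordinates $(r,\omega)$. We put $d\mu=|\nabla G|^2dx$. By Dirichlet's principle, the reduction of $1/\mathcal C$ caused by $A$ is
\begin{equation}\label{Phi}
\Phi(A)=\min_{v\in\mathcal V}\Big\{\int|\nabla v|^2+\delta\int_A|\nabla G+\nabla v|^2\Big\}.
\end{equation}
The minimizer gives the potential $\phi=G+v$, which obeys $\int\varepsilon\nabla\phi\cdot\nabla f=f(0)$ for finitely supported $f\in\mathcal V$. For any other $v$, the expression in braces exceeds $\Phi(A)$ by $\int\varepsilon|\nabla(\phi-G-v)|^2$.

The growth is now easy to state. A \emph{candidate} is a vacant cell that shares a side with the channel. Starting from the four central cells, the channel $A_n$ of $n$ cells becomes $A_{n+1}$ by taking a candidate that maximizes $\Phi$. Ties may be broken in any way.

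\medskip
\noindent\textbf{Theorem 1.} \emph{There are absolute constants $\delta_0,c>0$ with the following property. If $0<\delta\le\delta_0$, then for a set of times $n$ of lower density at least $c$, the channel $A_n$ satisfies}
\[
N(r)\ge c/\delta
\]
\emph{on a set of radii of length at least $c\delta R$, where $R=\sqrt{n/\pi}$. This remains true after any $c\delta n$ cells are added or removed.}
\medskip

The last sentence shows that the branches are not hairs or pinholes on the scale of the lattice. Removing them requires changing a fixed fraction of the area, however large the channel is.

For the second result put $\rho=\sqrt{n/\pi K}$ and $b=K\rho$, and define
\begin{equation}\label{profile}
\bar\varepsilon(r)=1+\delta\theta(r)=
\begin{cases}K,&r\le\rho,\\ b/r,&\rho\le r\le b,\\ 1,&r\ge b,\end{cases}
\qquad \Phi_\infty(n)=\int\Big(1-\frac1{\bar\varepsilon}\Big)d\mu .
\end{equation}
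The density $\theta$ has integral $n$. The \emph{deficit} of a channel of $n$ cells is $D(A)=\Phi_\infty(n)-\Phi(A)$. We write $N_I(r)$ for the number of arcs within an angular interval $I$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Fix $K_0>1$. For all $K\ge K_0$ and all sufficiently large $\rho$,}
\begin{equation}\label{law}
c\rho^{-2/3}\le\min_{|A|=n}D(A)\le C\rho^{-2/3}.
\end{equation}
\emph{Fix also $\lambda,\eta>0$, numbers $1/K_0<\alpha<\beta<1$, and a closed interval $I$ of positive length that contains no multiple of $\pi/4$. For large $\rho$, every channel of $n$ cells with $D(A)\le\lambda\rho^{-2/3}$ satisfies}
\begin{equation}\label{count}
c'(n/K)^{1/6}\le N_I(r)\le C'(n/K)^{1/6}
\end{equation}
\emph{for all $r\in[\alpha b,\beta b]$ outside a set of length $\eta b$. The constants and the threshold for $\rho$ do not depend on $K$ or $n$.}
\medskip

Several ingredients have precedents. Following the capacity gained at each step goes back to Halsey \cite{halsey} and is used in Ref.~\cite{ls}. Laminates parallel to a field of constant strength, which underlie Eq.~(\ref{profile}), are classical in optimal design \cite{mt,ks}, and needle-like optima have been found numerically in heat conduction \cite{yws}. The balance that gives the exponent $2/3$ is that of Kohn and M\"uller \cite{km}, and our lower bound adapts the interpolation method of Choksi, Kohn and Otto \cite{cko}. Similar laws hold for elastic design with a perimeter penalty \cite{kw,pw}, and a mesh is known to act as a surface energy in other microstructure problems \cite{rttz}. Here no surface energy is imposed, and we derive one from the lattice uniformly in $K$.

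\bigskip
We turn to the proof of Theorem 1. The idea is that a single cell added to a smooth front gains more energy than the growth can sustain on average. The field outside the channel must therefore often be weaker than the field at the surface of a disc of the same area, and only a channel with many branches can achieve this. We take $\delta\le1/100$.

The first step is to compare the best gain with the strongest field. Let $H_c=\int_c|\nabla\phi|^2$, and let $H$ be its maximum over all vacant cells. The maximum exists because $\nabla\phi\to0$ at infinity. We claim that the largest increase $g$ of $\Phi$ offered by a candidate satisfies
\begin{equation}\label{gain}
g\ge(1-0.9\,\delta)\,\delta H .
\end{equation}

By Eq.~(\ref{Phi}), adding a cell $c$ increases $\Phi$ by
\[
\min_{w\in\mathcal V}\Big\{\int\varepsilon|\nabla w|^2+\delta\int_c|\nabla\phi+\nabla w|^2\Big\}.
\]
Each side of $c$ has a detour of three bonds around the adjacent cell, and the four detours share no bond. The Cauchy--Schwarz inequality along them gives $\int|\nabla w|^2\ge\frac83\int_c|\nabla w|^2$. The increase is therefore at least $\delta H_c/(1+3\delta/8)$. To obtain Eq.~(\ref{gain}) it now suffices to find a candidate $c'$ with
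\begin{equation}\label{cand}
H_{c'}\ge\Big(1-\frac{\delta}{2-\delta}\Big)H .
\end{equation}

Among the vacant cells with $H_c=H$, take one that is the fewest side steps from $A$. If it is a candidate we are done. Otherwise its four neighbors $c'$ are vacant. Let $\mathbf d(c)$ list the differences of $\phi$ along the four sides, oriented along the axes. Write the horizontal ones as $p_1\pm q/2$ and the vertical ones as $p_2\pm q/2$, so that $H_c=|\mathbf d(c)|^2/2=|p|^2+q^2/2$. Adjacent cells share a side, so $|\mathbf d(c')-\mathbf d(c)|^2\ge q^2$.

For a corner $z$ of $c$, let $i_z$ be the sum of $\phi(z)-\phi(z')$ over the two adjacent corners $z'$. Its values are $\pm(p_1+p_2)+q$ on one diagonal and $\pm(p_1-p_2)-q$ on the other. Let $Z$ be the set of corners at which the cell diagonally opposite to $c$ belongs to $A$. Conservation of flux shows that the lattice Laplacian $\Delta\phi(z)$ equals $-\gamma i_z$ on $Z$, with $\gamma=\delta/(2+\delta)$, and vanishes at the other corners. Also
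\[
\sum_{c'}\mathbf d(c)\cdot\big(\mathbf d(c')-\mathbf d(c)\big)=\sum_z i_z\Delta\phi(z).
\]
Expanding the squares, we get
\[
\sum_{c'}(H_c-H_{c'})\le\gamma\sum_{z\in Z}i_z^2-2q^2
\le\frac{\gamma}{1-2\gamma}\sum_{z\in Z}(p_1\pm p_2)^2 ,
\]
where the last step uses $(x\pm q)^2\le x^2/(1-2\gamma)+q^2/2\gamma$.

Every term on the left is nonnegative. If $Z$ were empty, all four neighbors would be maximizers, and one of them would be closer to $A$. So $Z$ is not empty. The number $k$ of neighbors that are candidates is $2$ if $Z$ is one corner, $3$ if it is two adjacent corners, and $4$ otherwise. In each case the last sum is at most $k|p|^2\le kH$. Since $\gamma/(1-2\gamma)=\delta/(2-\delta)$, one of these $k$ candidates satisfies Eq.~(\ref{cand}).

The second step is to compare an arbitrary channel of $n$ cells with the centered disc $B$ of radius $R$. Put $s=1/2\pi R$, so that $s^2=1/4\pi n$. Below, $o(1)$ refers to $n\to\infty$ at fixed $\delta$, uniformly in the channel.

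Let $\Pi$ be the orthogonal projection of $L^2$ vector fields onto $\nabla\mathcal V$, let $T=1-\Pi$, and let $\mathbf Y=\varepsilon\nabla\phi-\nabla G$. The minimizer in Eq.~(\ref{Phi}) satisfies $\nabla v=-\delta\Pi(\chi\nabla\phi)$. Hence
\begin{equation}\label{Y}
\mathbf Y=\kappa T(\chi\nabla G)+\kappa T(\chi\mathbf Y),\qquad
\Phi(A)=\kappa\mu(A)+\kappa\int T(\chi\nabla G)\cdot\mathbf Y ,
\end{equation}
and in particular $\|\mathbf Y\|\le\delta\|T(\chi\nabla G)\|$.

The field $1_B\nabla G$ differs from the gradient of the interpolant of $\max(G,-\log R/2\pi)$ only on $O(R)$ cells, and there by $O(s)$. With $\sigma=\chi-1_B$ we thus have $T(\chi\nabla G)=T(\sigma\nabla G)+o(1)$ in $L^2$. Put $m=\mu(B\setminus A)$ and $m'=\mu(A\setminus B)$. These two sets have equal area, so Eq.~(\ref{green}) gives $m'\le\min(m,1/4\pi)+o(1)$. Writing $\Psi(A)=\Phi(A)-\kappa\mu(B)$, we obtain
\begin{equation}\label{apriori}
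\|\mathbf Y\|^2\le3\delta^2m+o(1),\qquad |\Psi(A)+\kappa(m-m')|\le3\delta^2m+o(1).
\end{equation}
Since $3\delta^2\le\kappa$, every large channel satisfies
\begin{equation}\label{cap}
\Psi(A)\le3\delta^2m'+o(1)\le\delta^2 .
\end{equation}

Suppose now that $H\le s^2$. On a vacant cell $\mathbf Y=\nabla\phi-\nabla G$, so
\begin{equation}\label{cell}
\|\mathbf Y\|_{L^2(c)}\ge\|\nabla G\|_{L^2(c)}-\sqrt H .
\end{equation}
We square the positive part and sum over cells, using Eq.~(\ref{green}) and $m=O(\log R)$. This gives
\[
\int_{B\setminus A}(1-r/R)^2d\mu\le\|\mathbf Y\|^2+o(1)\le3\delta^2m+o(1).
\]
The part of $B\setminus A$ with $1-r/R>3\delta$ thus has $\mu$-measure at most $m/3+o(1)$. The rest lies in an annulus of measure at most $\delta/2+o(1)$. Hence $m\le0.8\,\delta$ for large $n$, and
\begin{equation}\label{small}
\|\sigma\nabla G\|^2\le2\delta,\quad \|\mathbf Y\|^2\le3\delta^3,\quad
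\int_{B\setminus A}\Big(1-\frac rR\Big)^2d\mu\le3\delta^3,\quad \Psi(A)\ge-\delta^2 .
\end{equation}

Write $H=(1-y)s^2$. The disc of radius $(1+y/4)R$ contains at least $yn/2-O(R)$ vacant cells. On all but boundedly many of them, Eq.~(\ref{cell}) gives $\|\mathbf Y\|_{L^2(c)}\ge sy/4-O(s/R)$. Hence $y^3/128\pi\le3\delta^3+o(1)$. It follows that every large channel has
\begin{equation}\label{floor}
H\ge(1-11\delta)s^2 .
\end{equation}

The third step uses the dynamics. Call the time $n$ \emph{quiet} if $A_n$ has $H\le(1-\delta/20)s^2$. For large $n$, Eqs.~(\ref{gain}) and (\ref{floor}) show that the gain $g_n=\Phi(A_{n+1})-\Phi(A_n)$ satisfies
\[
4\pi n\,g_n-\kappa\ge
\begin{cases}\delta^2/25,& n\text{ not quiet},\\ -12\delta^2,& n\text{ quiet}.\end{cases}
\]
Because $\mu(B)=(\log n)/4\pi+\text{const}+o(1)$, the sum of $g_n-\kappa/4\pi n$ over $n_1\le n<n_2$ equals $\Psi(A_{n_2})-\Psi(A_{n_1})+o(1)$. The harmonic series diverges, so Eq.~(\ref{cap}) forces infinitely many quiet times.

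If $n_1$ is a large quiet time, Eqs.~(\ref{cap}) and (\ref{small}) give
\[
\frac1{25}\sum_{n_1\le n<n_2}\frac1n-13\sum_{\substack{n_1\le n<n_2\\ n\ \rm quiet}}\frac1n\le12\pi .
\]
Take $n_2=C_0n_1$, with $C_0$ an absolute constant so large that the second sum must exceed $2$. The times below $2n_1$ contribute at most $1$, so $[2n_1,C_0n_1)$ contains at least $2n_1$ quiet times. Repeating the argument from one of them shows that the quiet times have lower density at least $2/C_0^2$.

The last step is to show that the channel has many branches at every large quiet time. Let $\Lambda$ be a large absolute constant, and take $\delta_0\le1/2\Lambda$. Let $Q$ be the union of the vacant cells contained in
\[
1-\sqrt\Lambda\,\delta\le r/R\le1+\delta/80 .
\]
There are at least $\delta n/40-O(R)$ vacant cells inside the outer circle. By Eq.~(\ref{small}), the vacant area inside the inner circle is at most $12\pi\delta n/\Lambda+o(n)$. So $|Q|\ge\delta n/80$ if $\Lambda$ is large.

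On each cell of $Q$, Eq.~(\ref{cell}) gives $\|\mathbf Y\|_{L^2(c)}\ge s\delta/100$. By Eqs.~(\ref{Y}) and (\ref{small}), $\|\mathbf Y-\kappa T(\sigma\nabla G)\|\le2\delta^{5/2}$. If $\delta_0$ is small, it follows that
\[
\|T(\sigma\nabla G)\|_{L^2(Q)}\ge4c_1\sqrt\delta ,
\]
with $c_1>0$ independent of $\Lambda$.

Split $\sigma=\sigma_-+\sigma_0+\sigma_+$ into its parts inside, within and outside the annulus $\Omega=\{|r/R-1|\le\Lambda\delta\}$. Equation (\ref{small}) gives $\|\sigma_-\nabla G\|^2\le3\delta/\Lambda^2$. For $r<(1+\Lambda\delta)R-2$, the field $T(\sigma_+\nabla G)$ is the gradient of a lattice harmonic function. Apply the mean-value inequality to its squared components on discs of radius $\ell=\Lambda\delta R/2$ about the cells of $Q$. Any point lies in at most $C\ell\sqrt\Lambda\,\delta R$ of these discs, so
\[
\|T(\sigma_+\nabla G)\|_{L^2(Q)}^2\le C\Lambda^{-1/2}\delta .
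\]
We fix $\Lambda$ so that both squared norms are at most $c_1^2\delta$. Then
\begin{equation}\label{near}
\|T(\sigma_0\nabla G)\|\ge2c_1\sqrt\delta .
\end{equation}

Let $0<t<1$. Suppose that changing at most $t\delta n$ cells gives a set $A'$ with $N(r)\le t/\delta$ outside a set of radii of length $t\delta R$. Put
\[
\mathbf F=-1_\Omega\,(1_{A'}-1_B)\,\frac{\mathbf e_r}{2\pi r},
\]
so that $\|\mathbf F-\sigma_0\nabla G\|^2\le Ct\delta+o(1)$. We show that $\mathbf F$ is close to $\nabla\mathcal V$, which will contradict Eq.~(\ref{near}).

Let $\nabla f$ be the projection of $\mathbf F$ onto all continuum gradients. In the conformal coordinates $x=\log(r/R)$ and $\omega$, expand $1_\Omega(1_{A'}-1_B)=\sum_ka_k(x)e^{ik\omega}$. Fourier transformation in $x$ gives
\[
\|\mathbf F-\nabla f\|^2=C\sum_{k\ne0}\int\frac{k^2}{k^2+\xi^2}\,|\hat a_k(\xi)|^2d\xi .
\]
The $a_k$ vanish outside an interval of length $C\delta$, so $|\hat a_k|^2\le C\delta\int|a_k|^2dx$. The modes with $|k|\le k_0$ therefore contribute at most $Ck_0\delta^2$.

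For the other modes, note that rotating a set of $N$ arcs through an angle $h$ changes it on an angular measure of at most $2Nh$. Averaging Parseval's identity over $0<h<2/k_0$ gives $\sum_{|k|>k_0}|a_k|^2\le\min(1,CN/k_0)$. These modes thus contribute at most $C(t\delta+t/k_0)$. With $k_0=\sqrt t/\delta$ we obtain
\[
\|\mathbf F-\nabla f\|^2\le C\sqrt t\,\delta .
\]

It remains to return to the lattice. Let $P$ be the length of $\partial A'$ in $\Omega$. We always have $N(r)\le CR$ there, so $\int N\,dr\le Ct\delta R^2+O(R)$ across $\Omega$. At angular distance more than $\sqrt t$ from the axes, lattice bonds cross circles at angles of at least $\sqrt t$. The remaining sectors of $\Omega$ contain at most $C\sqrt t\,\delta R^2+O(R)$ bonds. The coarea formula therefore gives $P\le C\sqrt t\,\delta R^2+O(R)$.

Let a subscript $1$ denote convolution with a smooth kernel of unit width. The field $\mathbf F$ is bounded by $Cs$ and has total variation at most $Cs(P+R)$. Since the continuum projection commutes with convolution,
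\[
\|\nabla f-\nabla f_1\|^2+\|\nabla\nabla f_1\|^2\le\|\mathbf F-\mathbf F_1\|^2+\|\nabla\mathbf F_1\|^2\le Cs^2(P+R).
\]
The linear interpolant of $f_1$ belongs to $\mathcal V$, and its gradient is within $C\|\nabla\nabla f_1\|$ of $\nabla f_1$. Altogether,
\[
\|T(\sigma_0\nabla G)\|^2\le C\sqrt t\,\delta+o(1).
\]
For a small absolute constant $t$ this contradicts Eq.~(\ref{near}). Theorem 1 is proved.

\bigskip
We now prove Theorem 2. Constants may depend on the quantities fixed in its statement, but not on $K$ or $n$. The field of the radial medium (\ref{profile}) is $\mathbf E=-\mathbf e_r/2\pi r\bar\varepsilon$. Its strength equals $E_0=1/2\pi b$ for $\rho\le r\le b$, is larger inside this annulus, and is smaller outside. We shall often use
\[
KE_0^2\,n=\frac1{4\pi},\qquad KE_0^2=\frac1{4\pi^2\rho b}.
\]

Define $\phi_*=\Gamma(G)$ at the vertices, where $\Gamma'(-\log r/2\pi)=1/\bar\varepsilon(r)$ and $\Gamma$ is the identity on the range corresponding to $r\ge b$. By Eq.~(\ref{green}), the field $\mathbf W=\bar\varepsilon\nabla\phi_*-\nabla G$ is $O(r^{-2})$ and vanishes outside $\rho-C\le r\le b+C$. Put $u=\phi-\phi_*$. Taking $v=\phi_*-G$ in Eq.~(\ref{Phi}) gives, for a channel of any size,
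\begin{equation}\label{identity}
\Phi_\infty(n)-\Phi(A)=\int\varepsilon|\nabla u|^2+\delta\int(\theta-\chi)|\nabla\phi_*|^2+O(1/\rho).
\end{equation}
The equations for $\phi$ and $G$ give
\begin{equation}\label{residual}
\int\varepsilon\nabla u\cdot\nabla f=\int\big[\delta(\theta-\chi)\nabla\phi_*-\mathbf W\big]\cdot\nabla f,\qquad f\in\mathcal V .
\end{equation}

We first construct a good channel. Let $S$ be the open star formed by the disc $r<\rho$ and $M$ equally spaced arms, each of angular width $2\pi\theta(r)/M$ at radius $r$. Its area is $n$. Let $A=\hat S$ be the union of the cells that meet $S$. Then $|\hat S\setminus S|\le CMb$.

Since $\chi\ge1_S$, replacing $\chi$ by $1_S$ can only increase the second term of Eq.~(\ref{identity}). The function $\theta-1_S$ has zero integral and is supported where $|\nabla\phi_*|^2=E_0^2(1+O(1/\rho))$. That term is therefore at most $C/\rho$.

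To bound the first term, put $\psi=\delta r\int_0^\omega(\theta-1_S)\,d\omega'$. This is a Lipschitz function supported in $\rho\le r\le b$. It equals $(b-r)\omega'$ in a gap and $(b-Kr)\omega'$ in an arm, where $\omega'$ is the angle from the middle of that gap or arm and $|\omega'|\le\pi/M$. The rotated gradient of $\psi$ is orthogonal to all gradients. In Eq.~(\ref{residual}) we may therefore replace $\delta(\theta-1_S)\mathbf E$ by a tangential field of strength $E_0|\partial_r\psi|$. This strength is at most $\pi E_0/M$ in the gaps and $\pi KE_0/M$ in the arms, where $\varepsilon=K$. With the weight $1/\varepsilon$, its squared $L^2$ norm is at most $C/M^2$.

The rest of the bracket in Eq.~(\ref{residual}) is
\[
\delta(\theta-1_S)(\nabla\phi_*-\mathbf E)-\mathbf W-\delta1_{\hat S\setminus S}\nabla\phi_* .
\]
With the same weight, these three terms have squared norms at most $C/\rho^2$, $C/\rho^2$ and $CKE_0^2Mb\le CM/\rho$. Taking $f=u$ yields
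\[
\Phi_\infty(n)-\Phi(\hat S)\le C(M^{-2}+M/\rho).
\]

At fixed $M$ the stars increase with their area. The channels $\hat S$ can thus be arranged within one sequence $S_4\subset S_5\subset\cdots$ that adds one candidate at a time. The channel $S_n$ contains the $\hat S$ built from the star of area $n-CMb$. Now $\Phi$ is increasing under inclusion, $Mb/n=M/\pi\rho$, and $\Phi_\infty(n)=(\kappa/4\pi)\log n+\text{const}(K)+O(1/\rho)$. Hence
\begin{equation}\label{upper}
D(S_n)\le C\,(M^{-2}+M/\rho)\qquad\text{for }1\le M\le c\rho .
\end{equation}
The choice $M=\lceil\rho^{1/3}\rceil$ gives the upper bound in Eq.~(\ref{law}).

Now let $A$ be any channel of $n$ cells. Since $\int(\theta-\chi)=0$, we may subtract $E_0^2$ from $|\nabla\phi_*|^2$ in Eq.~(\ref{identity}). Note that $\theta-\chi\ge0$ for $r<\rho$ and $\theta-\chi\le0$ for $r>b$. So $(\theta-\chi)(|\nabla\phi_*|^2-E_0^2)$ is at least $-CE_0^2|\theta-\chi|/\rho$, except on a bounded area near the origin, where it is at least $-E_0^2$. For $r>2b$ it is at least $\chi E_0^2/2$. With a suitable constant $C_1$ we conclude that
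\begin{equation}\label{X}
X:=D(A)+\frac{C_1}\rho\ \ge\ \int\varepsilon|\nabla u|^2+\frac{\delta E_0^2}2\,\big|A\cap\{r>2b\}\big|+\frac1\rho .
\end{equation}

We show next that too many branches make $X$ large. Let $\Sigma$ be the set of points within distance $2$ of the sector $\alpha b\le r\le3b$, $\omega\in I$. Let $z$ be a vertex within distance $2$ of $\Sigma$, and let $f_z\in\mathcal V$ equal $1$ at $z$ and $0$ at all other vertices. Near $z$ we have $\nabla\phi_*=\mathbf E(z)+O(E_0/b)$. Label the four cells at $z$ by compass directions. Since $\int\varepsilon\nabla\phi\cdot\nabla f_z=0$,
\[
\int\varepsilon\nabla u\cdot\nabla f_z=\frac\delta2\Big[(E_1+E_2)(\chi_{NE}-\chi_{SW})+(E_1-E_2)(\chi_{SE}-\chi_{NW})\Big]+O(KE_0/b),
\]
where $E_1,E_2$ are the Cartesian components of $\mathbf E(z)$.

Call $z$ a \emph{defect} if either difference of $\chi$ is nonzero. At a defect the bracket is one of $\pm(E_1\pm E_2)$, $\pm2E_1$, $\pm2E_2$. It has size at least $cE_0$, because $I$ avoids the axes and diagonals. By the Cauchy--Schwarz inequality, the four cells at $z$ then contribute at least $cKE_0^2$ to $\int\varepsilon|\nabla u|^2$.

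At a vertex that is not a defect, either all four bonds lie on $\partial A$ or none does. So a cell of $A$ that has a side on $\partial A$ must have a defect among its corners, since otherwise it would be isolated. The length $P$ of $\partial A$ in $\Sigma$ therefore satisfies
\begin{equation}\label{tension}
KE_0^2P\le CX,\qquad\text{whence}\qquad \frac1b\int_{\alpha b}^{\beta b}N_I(r)\,dr\le\frac Pb+1\le C\rho X .
\end{equation}

Too few branches also make $X$ large. For $M\ge1$, let $\mathcal R$ be the set of $r\in[\alpha b,\beta b]$ with $N_I(r)\le M$. We claim that
\begin{equation}\label{few}
|\mathcal R|\le CMb\sqrt X .
\end{equation}
We may assume $X\le1$. For $r\in\mathcal R$, divide $I$ into the maximal intervals on which $\chi$ is constant. They have at most $2M+2$ endpoints. Define
\[
\zeta(r,\omega)=(1-2\chi)\min\Big(1,\frac{16M}{|I|}\operatorname{dist}(\omega,\text{endpoints})\Big)
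\]
on $\mathcal R\times I$, and $\zeta=0$ elsewhere. For $r\in\mathcal R$ we have $|\zeta|=1$ on at least half of $I$. Also $\delta\theta\ge1/\beta-1$ and $\delta(1-\theta)\ge K_0-1/\alpha$ there. Hence
\[
\delta\int(\theta-\chi)\zeta\ge cb|\mathcal R| .
\]

Let $f=-j(r)\int_0^r\zeta\,dr'$, where the cutoff $j$ falls linearly from $1$ at $r=2b$ to $0$ at $r=3b$. Then $|\partial_rf|\le C$ and $|\nabla f|\le CM$. Using Eq.~(\ref{X}) for the region $r>2b$, we get
\[
\delta\int(\theta-\chi)\mathbf E\cdot\nabla f\ge c|\mathcal R|-CbX .
\]

The interpolant $\tilde f\in\mathcal V$ of $f$ is supported in $\Sigma$ and satisfies $|f-\tilde f|+|\nabla\tilde f|\le CM$. By Eq.~(\ref{tension}), the divergence of $\delta(\theta-\chi)\mathbf E$ has total mass at most $C(\delta E_0P+1)\le CbX$ in $\Sigma$. Integration by parts shows that replacing $f$ by $\tilde f$ changes the integral by at most $CMbX$. Replacing $\mathbf E$ by $\nabla\phi_*$ and including $\mathbf W$ changes it by at most $CM\le CMbX$.

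We can now apply Eq.~(\ref{residual}) to $\tilde f$. Since $\int_\Sigma\varepsilon\le Cb^2+\delta n\le Cb^2$,
\[
c|\mathcal R|\le CMbX+\sqrt X\Big(\int\varepsilon|\nabla\tilde f|^2\Big)^{1/2}\le CMb\sqrt X ,
\]
which is Eq.~(\ref{few}).

The two estimates finish the proof. By Eq.~(\ref{tension}), at least half of the radii in $[\alpha b,\beta b]$ have $N_I\le C\rho X$. Taking this value of $M$ in Eq.~(\ref{few}) gives $1\le C\rho X^{3/2}$, and so the lower bound in Eq.~(\ref{law}) for large $\rho$. If $D(A)\le\lambda\rho^{-2/3}$, then Eq.~(\ref{tension}) and Markov's inequality give the upper bound in Eq.~(\ref{count}). Equation (\ref{few}), with $M$ a small multiple of $\rho^{1/3}$, gives the lower bound. Theorem 2 is proved.

\bigskip
The exponent $1/6$ is compatible with irreversible growth. Fix $K$ and a final size $n_*$. Among all histories that add one candidate at a time, take one that minimizes the time-averaged energy, that is, one that maximizes $\sum_{n\le n_*}\Phi(A_n)$. Compare it with the history $S_n$ for $M=\lceil n_*^{1/6}\rceil$. We use Eq.~(\ref{upper}) for $n\ge CM^2$, and the trivial bound $D\le C\log n_*$ at earlier times. This gives $\sum_nD(A_n)\le Cn_*^{2/3}$. The deficits are positive for all large $n$ by Eq.~(\ref{law}). Markov's inequality then shows that Eq.~(\ref{count}) holds outside any prescribed small fraction of the times, with constants that depend on that fraction.

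Some limits of these results should be stated. Theorem 1 requires a small $\delta_0$, which we have not computed, so it does not cover the value $K=5$ simulated in Ref.~\cite{vera}. It gives a positive density of times, and we have not proved it for all large times. Theorem 2 covers every contrast, but we do not claim that the step-by-step rule stays close enough to the minimum energy for it to apply. Both results are planar. They also place the outer electrode at infinity, so they say nothing about the return branch.

Within this setting, energy minimization with a local change of permittivity is enough to produce macroscopic branches at arbitrarily large sizes, with no noise and no disorder. The same statements hold for thermal or hydraulic conductivity in place of permittivity. Whether the step-by-step rule produces an unbounded number of branches at one fixed contrast remains open.

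\end{document}
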